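\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}

\title[The Negron--Witherspoon formula]{A Short Proof of the Negron--Witherspoon Formula for the Lie Bracket on Hochschild Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Negron and Witherspoon that computes Gerstenhaber's bracket on resolutions other than the bar resolution. The homotopy in their formula is used a second time, to write the difference between their circle product and Gerstenhaber's as an explicit coboundary. As an application we recover Volkov's extension of the formula to arbitrary projective resolutions.
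\end{abstract}

\maketitle

\section{Introduction}

The cohomology of an associative algebra, introduced by Hochschild~\cite{Hochschild}, carries a graded Lie bracket discovered by Gerstenhaber~\cite{Gerstenhaber}. This bracket governs the obstructions to deforming the algebra, so one would like to be able to calculate it. Its definition involves substituting one cochain into another on the bar resolution $B$, whereas the cohomology itself is usually found from a much smaller resolution $K$.

Several descriptions of the bracket avoid the bar resolution. Schwede~\cite{Schwede} gave one in terms of bimodule extensions, and Su\'arez-\'Alvarez~\cite{SA} gave one for brackets with classes of degree~1. Negron and Witherspoon~\cite{NW} built a bracket on $K$ from a diagonal map and a homotopy $\phi$ between the two augmentations $K\ot_A K\to K$. Their main theorem \cite[Theorem 3.2.5]{NW} says that it induces the Gerstenhaber bracket whenever $K$ is a retract of $B$ preserved by the diagonal. They first treat a special homotopy $G$ on $B$, by a calculation in four cases. They then transport $G$ to $K$, and pass to general $\phi$ using the K\"unneth formula and the vanishing of $\operatorname{Ext}$ in negative degrees. Volkov~\cite{Volkov} obtained a more general theorem by introducing homotopy liftings. He shows that the resulting bracket is independent of the liftings, the diagonal and the resolution, evaluates it on $B$, and checks that $\phi$ gives rise to liftings. His method is developed further in~\cite{NVW,VW}.

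Our proof uses two facts. The equation required of $G$ is the Leibniz rule for concatenation of tensors (Section~\ref{bar}). The equation required of $\phi$ turns $\phi$ into a formula for null-homotopies: every cycle $D\colon B\to K$ killed by the augmentation is the boundary of $\phi(\pi\ot D)\Delta$, where $\pi\colon B\to K$ is the retraction and $\Delta$ is the diagonal of $B$. The difference of the two circle products factors through such a cycle, and the theorem follows (Section~\ref{other}). We need no K\"unneth formula, vanishing theorem, transported homotopy or homotopy lifting. Exactness and projectivity of $K$ serve only to compare its cohomology with that of $B$. The same proof covers the variant treated separately in \cite[Section 3.4]{NW}. Section~\ref{arbitrary}, which is not needed for the theorem, deduces Volkov's version of the formula.

The map $G$, its homotopy property and its relation to the circle product are due to Negron and Witherspoon; we prove what we use. Comparing two homotopies after composing with $\pi$ also occurs in \cite[Lemma 3.4.1]{NW}. The Leibniz rule on the augmented bar resolution is well known, as is the resulting proof of exactness, in which one multiplies a cycle by an element with boundary~1. See Ginzburg's account of Drinfeld's construction in \cite[Section 4]{Ginzburg}. Our contribution is to apply this device with $\phi$ as the multiplication, so that one identity replaces the independence arguments in the earlier proofs.

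\section{Concatenation on the bar resolution}\label{bar}

Let $A$ be an algebra over a field $k$. Complexes are complexes of $A$-bimodules in nonnegative homological degrees, and maps between them are homogeneous bimodule maps. We regard $A$ as a complex in degree~0. An unadorned $\ot$ means $\ot_A$, and we identify $A\ot X$ and $X\ot A$ with $X$. Composition is written as juxtaposition, and identity maps as $1$.

If a map $\alpha$ raises degree by $|\alpha|$, we put $\partial(\alpha)=d\alpha-(-1)^{|\alpha|}\alpha d$. We call $\alpha$ a cycle if $\partial(\alpha)=0$. Tensor products of maps follow the sign rule $(\alpha\ot\beta)(x\ot y)=(-1)^{|\beta||x|}\alpha(x)\ot\beta(y)$. Tensor products of cycles are then cycles, and
\[
\partial(\alpha\beta)=\partial(\alpha)\beta+(-1)^{|\alpha|}\alpha\,\partial(\beta).
\]
An $m$-cochain on $X$ is a map $X\to A$ of degree $-m$. The cocycles and coboundaries are the cycles and boundaries for $\partial$. The augmentation of any resolution of $A$ is denoted by $\mu$; it vanishes in positive degrees.

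The bar resolution $B$ has terms $B_r=A^{\ot_k(r+2)}$ for $r\geq 0$. The formula
\[
b(a_0\ot_k\cdots\ot_k a_{r+1})=\sum_{i=0}^r(-1)^i a_0\ot_k\cdots\ot_k a_ia_{i+1}\ot_k\cdots\ot_k a_{r+1}
\]
gives its differential $d$ when $r>0$ and its augmentation $\mu$ when $r=0$. Thus $b=d+\mu$. Write $[a_1|\cdots|a_r]$ for $1\ot_k a_1\ot_k\cdots\ot_k a_r\ot_k 1$. The usual diagonal chain map $\Delta\colon B\to B\ot B$ is
\[
\Delta[a_1|\cdots|a_r]=\sum_{i=0}^r[a_1|\cdots|a_i]\ot[a_{i+1}|\cdots|a_r].
\]
It satisfies $(\mu\ot1)\Delta=1=(1\ot\mu)\Delta$. Set $\Delta^{(2)}=(\Delta\ot1)\Delta$.

\begin{definition}[Gerstenhaber bracket \cite{Gerstenhaber}]
For an $m$-cochain $f$ and an $n$-cochain $g$ on $B$, the circle product $f\circ g$ takes $[a_1|\cdots|a_{m+n-1}]$ to
\[
\sum_{i=0}^{m-1}(-1)^{i(n-1)}f\big[a_1|\cdots|a_i\,\big|\,g[a_{i+1}|\cdots|a_{i+n}]\,\big|\,a_{i+n+1}|\cdots|a_{m+n-1}\big].
\]
The bracket is $[f,g]=f\circ g-(-1)^{(m-1)(n-1)}g\circ f$.
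\end{definition}

Gerstenhaber showed that the bracket of two cocycles is a cocycle, and is a coboundary if either of them is. The induced operation is the Gerstenhaber bracket on $\HH(A)$.

For $x\in B_i$ and $y\in B_j$, let $xy\in B_{i+j+1}$ be their concatenation, in which the last tensor factor of $x$ is multiplied by the first tensor factor of $y$. Define $G\colon B\ot B\to B$ by
\[
G(x\ot y)=(-1)^{|x|}xy.
\]

\begin{lemma}\label{leibniz}
We have $\partial(G)=\mu\ot1-1\ot\mu$. For all cochains $f,g$ on $B$,
\[
f\circ g=fG(1\ot g\ot1)\Delta^{(2)}.
\]
\end{lemma}

\begin{proof}
Let $x\in B_i$ and $y\in B_j$ be monomials. The map $b$ is the alternating sum of the ways to erase one symbol $\ot_k$. These symbols in $xy$ are the $i+1$ symbols of $x$ followed by those of $y$, so
\begin{equation}\label{rule}
b(xy)=b(x)y+(-1)^{i+1}x\,b(y).
\end{equation}
Since $xy$ has positive degree, $b(xy)=d(xy)$. Therefore
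\begin{align*}
dG(x\ot y)&=(-1)^i(dx)y-x(dy)+\mu(x)y-x\mu(y)\\
&=-Gd(x\ot y)+\mu(x)y-x\mu(y),
\end{align*}
which is the first claim.

For the second, let $g$ be an $n$-cochain. The map $G(1\ot g\ot1)\Delta^{(2)}$ cuts a word into three pieces, applies $g$ to the middle one, and concatenates. If the first piece has length $i$, the sign is $(-1)^{in}$ from $1\ot g\ot1$ times $(-1)^i$ from $G$. This is the sign in $f\circ g$.
\end{proof}

\section{Comparing brackets on two cochain complexes}\label{other}

Let $\mu\colon K\to A$ be a projective bimodule resolution, and put
\[
F_K=\mu\ot1-1\ot\mu\colon K\ot K\to K.
\]
Fix any \emph{contracting homotopy} for $F_K$, that is, any map $\phi\colon K\ot K\to K$ of degree $1$ with $\partial(\phi)=F_K$.

\subsection{Hypotheses and the $\phi$-bracket}\label{hyp}

The hypotheses of \cite{NW} are the following.
\begin{enumerate}
\item[(a)] There is an injective chain map $\iota\colon K\to B$ with $\mu\iota=\mu$.
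\item[(b)] There is a chain map $\pi\colon B\to K$ with $\pi\iota=1$.
\item[(c)] There is a chain map $\Delta_K\colon K\to K\ot K$ with $\Delta\iota=(\iota\ot\iota)\Delta_K$.
\end{enumerate}
Set $\Delta_K^{(2)}=(\Delta_K\ot1)\Delta_K$.

\begin{definition}[$\phi$-bracket \cite{NW}]\label{phibracket}
For an $m$-cochain $f$ and an $n$-cochain $g$ on $K$, let
\[
f\circ_\phi g=f\phi(1\ot g\ot1)\Delta_K^{(2)},\qquad
[f,g]_\phi=f\circ_\phi g-(-1)^{(m-1)(n-1)}g\circ_\phi f.
\]
\end{definition}

We use the hypotheses only through the equations
\begin{equation}\label{used}
\mu\iota=\mu,\qquad \mu\pi=\mu,\qquad \Delta_K^{(2)}=\pi^{\ot3}\Delta^{(2)}\iota.
\end{equation}
The second holds because $\iota$, and hence its left inverse $\pi$, induces the identity on the zeroth homology $A$. For the third, apply $\pi^{\ot3}$ to the equation $\iota^{\ot3}\Delta_K^{(2)}=\Delta^{(2)}\iota$ given by~(c).

As usual, we identify the cohomology of $\Hom_{A^e}(K,A)$ with $\HH(A)$ by composing with $\pi$ and $\iota$. These give mutually inverse isomorphisms, because chain maps between projective resolutions that lift the identity of $A$ are unique up to homotopy \cite[Theorem 2.2.6]{Weibel}.

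\subsection{Formula for the coboundary}

In the next lemma and proposition, $\pi\colon B\to K$ may be any chain map with $\mu\pi=\mu$.

\begin{lemma}\label{contract}
If $D\colon B\to K$ is a cycle with $\mu D=0$, then $D=\partial\big(\phi(\pi\ot D)\Delta\big)$.
\end{lemma}

\begin{proof}
The maps $\pi\ot D$ and $\Delta$ are cycles, so
\[
\partial\big(\phi(\pi\ot D)\Delta\big)=F_K(\pi\ot D)\Delta=(\mu\ot D-\pi\ot\mu D)\Delta=D(\mu\ot1)\Delta=D.\qedhere
\]
\end{proof}

\begin{proposition}\label{formula}
Let $f$ be an $m$-cocycle and $g$ an $n$-cocycle on $K$. Put
\[
D=\big(\phi(\pi\ot\pi)-\pi G\big)(1\ot g\pi\ot1)\Delta^{(2)}\colon B\to K.
\]
Then
\[
f\phi(1\ot g\ot1)\pi^{\ot3}\Delta^{(2)}-(f\pi)\circ(g\pi)=(-1)^m\,\partial\big(f\phi(\pi\ot D)\Delta\big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{leibniz}, the left side is $fD$, and
\[
\partial(\pi G)=\mu\ot\pi-\pi\ot\mu=\partial\big(\phi(\pi\ot\pi)\big).
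\]
Hence $D$ is a composite of cycles. Also $\mu D=0$, because $\phi$ and $G$ take values in positive degrees. Now compose the identity of Lemma~\ref{contract} with the cocycle $f$.
\end{proof}

\begin{theorem}[Negron--Witherspoon]\label{main}
Let $K$ be a projective bimodule resolution of $A$ satisfying \textup{(a)--(c)}, and let $\phi$ be any contracting homotopy for $F_K$. For cocycles $f$ and $g$ on $K$, the following hold.
\begin{enumerate}
\item The cochain $[f,g]_\phi$ is a cocycle.
\item It is a coboundary whenever $f$ or $g$ is a coboundary.
\item Its class in $\HH(A)$ is the Gerstenhaber bracket of the classes of $f$ and $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Compose the identity of Proposition~\ref{formula} on the right with $\iota$. By \eqref{used}, we get
\[
f\circ_\phi g=\big((f\pi)\circ(g\pi)\big)\iota+(-1)^m\,\partial\big(f\phi(\pi\ot D)\Delta\iota\big).
\]
Together with the same identity for $g\circ_\phi f$, this shows that $[f,g]_\phi$ differs from $[f\pi,g\pi]\iota$ by a coboundary. The latter cochain has properties (1)--(3), since it is Gerstenhaber's bracket carried to $K$ by the chain maps $\pi$ and $\iota$.
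\end{proof}

\begin{remark}
Put $x*y=(-1)^{|x|}\phi(x\ot y)$ for $x,y\in K$. Together with the actions of $A$, this is a product, not necessarily associative, on the augmented complex $K\to A$. The equation $\partial(\phi)=F_K$ is precisely the Leibniz rule \eqref{rule} for $*$. Lemma~\ref{contract} is a bimodule-linear version of the fact that multiplication by an element with boundary $1$ contracts a differential graded algebra.
\end{remark}

\begin{remark}\label{weaker}
Only \eqref{used} entered the proof. Thus Theorem~\ref{main} holds for every projective resolution $K$ and all chain maps $\iota,\pi$ compatible with the augmentations, provided we take $\Delta_K^{(2)}=\pi^{\ot3}\Delta^{(2)}\iota$ in Definition~\ref{phibracket}. Under hypotheses (a) and (b), this is the result of \cite[Section 3.4]{NW}.
\end{remark}

\section{Recovering Volkov's formula for arbitrary resolutions}\label{arbitrary}

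Now let $K$ be any projective bimodule resolution of $A$, and let $\phi$ be a contracting homotopy for $F_K$. Put
\[
E=\mu\ot1\ot1-1\ot1\ot\mu\colon K^{\ot3}\to K^{\ot2}.
\]
Let $\theta\colon K\to K^{\ot3}$ be any chain map with $\mu^{\ot3}\theta=\mu$, and let $\eta\colon K\to K^{\ot2}$ be a map of degree $1$ with $\partial(\eta)=E\theta$. For an $m$-cocycle $f$ and an $n$-cocycle $g$ on $K$, set
\begin{align*}
c&=f\phi(1\ot g\ot1)-(-1)^{(m-1)(n-1)}g\phi(1\ot f\ot1),\\
w&=f\ot g+(-1)^{mn}g\ot f.
\end{align*}
The next statement is \cite[Corollary 5]{Volkov}, written with our sign conventions. As in Volkov's proof, we change the diagonal by a homotopy, but we do so without homotopy liftings.

\begin{corollary}[Volkov]
The cochain $c\theta-(-1)^nw\eta$ is a cocycle, and it represents the Gerstenhaber bracket of the classes of $f$ and $g$.
\end{corollary}

\begin{proof}
Choose chain maps $\iota,\pi$ compatible with the augmentations, and let $\theta_0=\pi^{\ot3}\Delta^{(2)}\iota$. By Remark~\ref{weaker}, $c\theta_0$ is a cocycle representing the bracket. The counit identities for $\Delta$ give $\mu^{\ot3}\theta_0=\mu$ and $E\theta_0=0$.

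The map $\mu\colon K\to A$ is a homotopy equivalence of complexes of right $A$-modules, so the surjection $\mu^{\ot r}\colon K^{\ot r}\to A$ has exact kernel for each $r\geq1$. Since $K$ is a bounded below complex of projectives, every cycle from $K$ to this kernel is a boundary. Hence $\theta-\theta_0=\partial(h)$ for some $h$ of degree $1$. The map $Eh-\eta$ is then a cycle with values in positive degrees, so it too is a boundary.

From $\partial(\phi)=F_K$ we obtain
\[
\partial\big(f\phi(1\ot g\ot1)\big)=(-1)^m\big((-1)^{mn}\mu\ot g\ot f-f\ot g\ot\mu\big).
\]
Combining this with the same equation for $f$ and $g$ interchanged gives $\partial(c)=(-1)^mwE$. The degree of $c$ is $1-m-n$, and $w$ is a cycle. Therefore, modulo coboundaries,
\[
c\theta-c\theta_0=c\,\partial(h)\equiv(-1)^{m+n}\partial(c)h=(-1)^nwEh\equiv(-1)^nw\eta.\qedhere
\]
\end{proof}

In particular, suppose that $\theta=(\Delta_K\ot1)\Delta_K$ for a chain map $\Delta_K$ with $(\mu\ot1)\Delta_K=1=(1\ot\mu)\Delta_K$. Then $E\theta=0$ and we may take $\eta=0$. As Volkov observed, Definition~\ref{phibracket} then computes the Gerstenhaber bracket with no correction term.

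\end{document}
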